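# A canonical prior for convex restricted parameter spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a normal mean restricted to an arbitrary closed convex set, we give an explicit prior, free of tuning parameters, whose posterior is as accurate as the restricted maximum likelihood estimator at every parameter value. The expected squared distance between a posterior draw and the true mean lies between 1/5 and 51 times the risk of that estimator, whatever the dimension, the set and the mean. The upper bound comes with a Gaussian tail inequality. Both bounds extend to sub-Gaussian errors and to least squares with any convex penalty. Applications include bounded means, polyhedral cones, order and shape restrictions, and penalized regression with an arbitrary design.

**Keywords:** admissibility; Bayes estimators; convex constraints; isotonic regression; maximum likelihood; polyhedral cones; posterior contraction; restricted parameters

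## 1. Introduction

We show that one recipe produces, for every convex restriction on a normal mean, a Bayes procedure whose risk is at most a universal multiple of that of the restricted maximum likelihood estimator (MLE). The comparison holds at each parameter value. It requires no condition on the set and loses no logarithmic factor.

To see what is at stake, let $X\sim N_p(\theta,I_p)$ with $\theta_1\le\dots\le\theta_p$, and let the loss be $|d-\theta|^2$. Marchand and Strawderman [21] showed that the best equivariant estimator stays minimax under a wide class of restrictions, including this one. Any estimator that dominates $X$ is therefore minimax, and they point to two such estimators.

- The first is the projection of $X$ onto the parameter space, which is the MLE.
- The second is the Bayes estimator for the uniform prior. It dominates $X$ on every convex set with nonempty interior and nonempty complement, by a theorem of Hartigan [16] that extends Katz [17] (see also [26]).

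These two minimax estimators behave very differently. At $\theta=0$ the MLE has risk $\sum_{j\le p}1/j\approx\log p$. The uniform prior has risk exactly $p$ there, as it does at the apex of every cone [16], so it gains nothing where the restriction is most informative. The MLE adapts, but it is typically inadmissible and not Bayes [8].

Finding priors that compete with the MLE is a recurring problem in this literature; see the review [20] and the monograph [27]. Complete class theorems [3] imply that some generalized Bayes estimator is at least as good as the MLE. They do not identify the prior, and they say nothing about its posterior. Explicit Bayes estimators that dominate the MLE are known for small intervals and balls [4, 19]. For particular shape restrictions, hierarchical priors attain the usual rates up to logarithmic factors [13, 23]. Another approach projects an unrestricted posterior onto the parameter space [7, 11], so that the restriction enters after the Bayesian updating. In the converse direction, Chatterjee [9] proved that no estimator improves uniformly on the MLE by more than a universal factor, and Chen, Guntuboyina and Zhang [10] made the factor explicit. We know of no earlier explicit prior that has been shown to match the MLE on a general convex set.

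The prior used here is simple. Give $\xi\in\mathbb R^p$ a density proportional to $\exp\{-\mathrm{dist}(\xi,\Omega)^2/2\}$, and project $\xi$ onto the parameter space $\Omega$. The result is uniform in the interior of $\Omega$ and also charges the boundary, with weights determined by its curvature.

This measure comes from convex geometry. Its total mass is the Wills functional, after rescaling [12]. That functional has been connected with Gaussian maximum likelihood and Gaussian processes by Tsirel'son [25] and Vitale [28], and with universal coding by Mourtada [22]. Priors defined as images under a projection or proximal map were proposed by Xu, Zhou, Hu and Duan [29]. Our contribution is the theorem that this particular choice reproduces the whole risk function of the MLE, up to universal constants.

In Section 2, we recall two entropy inequalities (Proposition 1), state the comparison (Theorem 1), and prove it through a joint refinement of those inequalities (Lemma 1). We then deduce admissibility results (Corollary 1). Section 3 gives the prior and its consequences for several restrictions and penalties.

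## 2. Main result

Write $\gamma$ for the standard normal law on $\mathbb R^p$, $\mathcal L(\cdot)$ for the law of a random vector, and $D(\cdot\|\cdot)$ for relative entropy. We consider error laws $\nu$ on $\mathbb R^p$ that satisfy

$$\int e^{u\cdot z}\,\nu(dz)\le e^{|u|^2/2}\qquad\text{for all }u\in\mathbb R^p. \tag{1}$$

Such a law has mean zero and moments of all orders. The main case is $\nu=\gamma$. We need two known facts.

**Proposition 1.**

*(a) If $\nu$ satisfies (1) and $D(\nu'\|\nu)<\infty$, then $|\int z\,\nu'(dz)|^2\le 2D(\nu'\|\nu)$.*

*(b) Let $G_1,\dots,G_n$ be random vectors in $\mathbb R^p$ whose joint law has finite relative entropy with respect to $\gamma^{\otimes n}$. There are independent standard normal vectors $Y_1,\dots,Y_n$, with $Y_j$ a function of $G_1,\dots,G_j$, such that*

$$E|G_j-Y_j|^2\le 2\,E\,D\big(\mathcal L(G_j\mid G_1,\dots,G_{j-1})\,\|\,\gamma\big),\qquad j=1,\dots,n.$$

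Part (a) is the variational formula for relative entropy, applied to linear functions. Part (b) is Talagrand's transportation inequality, in the form given by its original proof [24]. One applies the one-dimensional inequality to the increasing rearrangement of each of the $np$ coordinates, conditionally on the preceding ones, and then uses the chain rule.

Restrictions and penalties can be treated together. Let $\varphi:\mathbb R^p\to(-\infty,\infty]$ be convex, lower semicontinuous and not identically infinite. Put

$$M(x)=\min_t\Big\{\tfrac12|x-t|^2+\varphi(t)\Big\},$$

and let $P(x)$ be the unique minimizer. The restriction to a closed convex set $\Omega$ corresponds to $\varphi=0$ on $\Omega$ and $\varphi=\infty$ elsewhere. In that case $P(X)$ is the MLE and $M(x)=\mathrm{dist}(x,\Omega)^2/2$. Our benchmark is the risk of $P$ under normal errors,

$$R(\theta)=\int|P(\theta+y)-\theta|^2\,\gamma(dy).$$

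Define the prior, which may be improper, by

$$\Pi(A)=(2\pi)^{-p/2}\int 1_A\big(P(\xi)\big)\,e^{-M(\xi)}\,d\xi. \tag{2}$$

The posterior is $\Pi(dt\mid x)\propto e^{-|x-t|^2/2}\,\Pi(dt)$, and the proof below shows that it is always proper. Its mean is the Bayes estimator $\delta_\Pi(x)$. Under a restriction, $\Pi$ is carried by $\Omega$ and $\delta_\Pi$ takes values in $\Omega$.

**Theorem 1.** *Let $X=\theta+Z$, where $\theta\in\mathbb R^p$ is arbitrary and the law of $Z$ satisfies (1). Given $X$, let $T$ be drawn from $\Pi(\cdot\mid X)$. Then*

$$(\sqrt5-2)\,R(\theta)\;\le\;E|T-\theta|^2\;\le\;\frac{4}{(3-e)^2}\,R(\theta), \tag{3}$$

*and, for every $y>0$,*

$$\Pr\Big\{|T-\theta|\ge 7.1\sqrt{R(\theta)}+y\Big\}\le e^{-y^2/12}. \tag{4}$$

*In particular, $E|\delta_\Pi(X)-\theta|^2\le 51\,R(\theta)$ for every $\theta$.*

The constants in (3) are approximately $0.236$ and $50.4$. Expectations and probabilities are over both $X$ and $T$.

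The proof compares the posterior with the sampling distribution of $P(X)$ through relative entropy, in the variational spirit of [31]. Applying the two parts of Proposition 1 separately gives an inequality in which $E|T-\theta|^2$ cancels exactly. The following lemma shows that the two parts cannot be sharp at the same time. Its proof combines Han's inequality [15] with a discrete form of the stochastic proof of Talagrand's inequality in [18].

**Lemma 1.** *Let $\nu$ satisfy (1). Let $(Z,\xi)$ be a pair of random vectors in $\mathbb R^p$ with finite second moments, and suppose that*

$$K=D\big(\mathcal L(Z,\xi)\,\|\,\nu\otimes\gamma\big)<\infty.$$

*Put $K_0=D(\mathcal L(Z)\|\nu)$, and let $T$ be a square integrable function of $\xi$. For an integer $n\ge1$, set*

$$\alpha=1+\frac1n,\qquad c_n=\alpha(\alpha^n-1),\qquad w_j=\frac{\alpha^{\,n+1-j}}{c_n}\quad(1\le j\le n).$$

*Then, on an enlarged probability space, there is a standard normal vector $Y$ such that*

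$$E\big[(Z+\xi-Y)\cdot T\big]\le K+(w_1-1)K_0+\frac{c_n}{2}\,E|T|^2. \tag{5}$$

**Proof.** Summing geometric series gives

$$\sum_{j=1}^n w_j=n,\qquad \frac1{w_i}+\frac1n\sum_{j=i}^n\frac1{w_j}=c_n\quad(1\le i\le n). \tag{6}$$

The weights decrease, so $w_1\ge1$. Put $w_{n+1}=0$.

*Splitting $\xi$.* Let $N_1,\dots,N_n$ be independent standard normal vectors, independent of $(Z,\xi)$, with average $\bar N$. Define

$$G_j=n^{-1/2}\xi+N_j-\bar N.$$

Then $\xi=n^{-1/2}\sum_jG_j$, and the $G_j$ are exchangeable given $Z$. Let

$$K_j=D\big(\mathcal L(Z,G_1,\dots,G_j)\,\|\,\nu\otimes\gamma^{\otimes j}\big).$$

The construction is invertible, and it turns $\nu\otimes\gamma$ into $\nu\otimes\gamma^{\otimes n}$. Hence $K_n=K$.

*An upper bound on $K_j$.* By the chain rule,

$$K_j-K_{j-1}=E\,D\big(\mathcal L(G_j\mid Z,G_1,\dots,G_{j-1})\,\|\,\gamma\big).$$

Conditioning on more variables cannot decrease an expected relative entropy, by convexity. Exchangeability then shows that these increments are nondecreasing in $j$. Thus $K_j\le K_0+(j/n)(K-K_0)$. With the first identity in (6), this gives

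$$\sum_{j=1}^n(w_j-w_{j+1})K_j\le K+(w_1-1)K_0. \tag{7}$$

*A lower bound on $K_j$.* Take $Y_1,\dots,Y_n$ from Proposition 1(b). For $1\le j\le n$, let $Z_j$ and $T_j$ be the conditional expectations of $Z$ and $T$ given $G_1,\dots,G_j$. Set $Z_0=T_0=0$, and write $\Delta Z_j=Z_j-Z_{j-1}$ and $\Delta T_j=T_j-T_{j-1}$. Increments with different indices are orthogonal, and $T_n=T$.

Now use the chain rule in the other order, with $Z$ last. Both parts of Proposition 1 then give

$$
\begin{aligned}
K_j&=\sum_{i\le j}E\,D\big(\mathcal L(G_i\mid G_1,\dots,G_{i-1})\|\gamma\big)+E\,D\big(\mathcal L(Z\mid G_1,\dots,G_j)\|\nu\big)\\
&\ge\frac12\sum_{i\le j}E|G_i-Y_i|^2+\frac12E|Z_j|^2
=\frac12\sum_{i\le j}\big(E|G_i-Y_i|^2+E|\Delta Z_i|^2\big).
\end{aligned}
$$

Substituting into (7) and summing by parts, we obtain

$$\frac12\sum_{j=1}^n w_j\big(E|G_j-Y_j|^2+E|\Delta Z_j|^2\big)\le K+(w_1-1)K_0. \tag{8}$$

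*Conclusion.* The vector $Y=n^{-1/2}\sum_jY_j$ is standard normal. Since $G_j-Y_j$ is a function of $G_1,\dots,G_j$, and $E[Z\cdot T]=E[Z_n\cdot T_n]$,

$$E\big[(Z+\xi-Y)\cdot T\big]=\sum_{j=1}^n\Big(E[\Delta Z_j\cdot\Delta T_j]+n^{-1/2}E[(G_j-Y_j)\cdot T_j]\Big).$$

Apply $a\cdot b\le w_j|a|^2/2+|b|^2/(2w_j)$ to both terms with index $j$. The sum is then at most the left side of (8) plus

$$\frac12\sum_{j=1}^n\frac1{w_j}\Big(E|\Delta T_j|^2+\frac1nE|T_j|^2\Big)
=\frac12\sum_{i=1}^nE|\Delta T_i|^2\Big(\frac1{w_i}+\frac1n\sum_{j\ge i}\frac1{w_j}\Big).$$

By (6), this equals $c_nE|T|^2/2$, which proves (5). ∎

Note that $c_1=2$, which is exactly the value at which the argument below gives nothing. On the other hand, $c_2=15/8$ and $c_n\to e-1$.

**Proof of Theorem 1.** Replacing $\varphi$ by $\varphi(\theta+\cdot)$ translates the estimator, the prior and the posterior. We may therefore assume that $\theta=0$, and we write $R=R(0)$.

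*Step 1: convexity.* Let

$$\Psi(x)=\tfrac12|x|^2-M(x)=\max_t\Big\{x\cdot t-\tfrac12|t|^2-\varphi(t)\Big\}.$$

The function in braces is strongly concave in $t$ and is maximized at $P(x)$. Evaluating it for $x=y$ at the point $t=P(\xi)$ gives

$$\Psi(\xi)\le\Psi(y)+(\xi-y)\cdot P(\xi)-\tfrac12|P(\xi)-P(y)|^2. \tag{9}$$

Adding the same inequality with $\xi$ and $y$ interchanged yields

$$|P(\xi)-P(y)|^2\le\big(P(\xi)-P(y)\big)\cdot(\xi-y). \tag{10}$$

So $P$ is Lipschitz, and $\Psi$ grows at most quadratically.

*Step 2: the posterior in terms of $\xi$.* Let $\nu=\mathcal L(Z)$. By (2), we may write $T=P(\xi)$, where the joint law $\mathbb P$ of $(Z,\xi)$ is given by

$$\frac{d\mathbb P}{d(\nu\otimes\gamma)}(z,\xi)=\exp\Big\{z\cdot P(\xi)-\tfrac12|P(\xi)|^2+\Psi(\xi)-\Lambda(z)\Big\}. \tag{11}$$

Here $\Lambda(z)$ is the logarithm of the normalizing integral over $\xi$. Put $F=\int\Psi\,d\gamma$ and $b=\int P\,d\gamma$, so that $|b|\le\sqrt R$. Jensen's inequality gives

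$$\Lambda(z)\ge z\cdot b-\tfrac12R+F. \tag{12}$$

We check integrability, with $C$ denoting constants that may depend on $\varphi$ and $p$. A convex function has an affine minorant, so $\varphi(t)\ge-C(1+|t|)$. With $t=P(\xi)$, we have $M(\xi)=|\xi-t|^2/2+\varphi(t)$, and hence

$$z\cdot t-\tfrac12|t|^2-M(\xi)\le C(1+|z|^2)-\tfrac14|t|^2-\tfrac12|\xi-t|^2\le C(1+|z|^2)-\tfrac18|\xi|^2.$$

Thus the posterior is proper and $|\Lambda(z)|\le C(1+|z|^2)$. The same bound and (12) give

$$E\big[|\xi|^2\mid Z=z\big]\le16\log E\big[e^{|\xi|^2/16}\mid Z=z\big]\le C(1+|z|^2).$$

So $(Z,\xi)$ has finite second moments, and every term in the exponent of (11) is integrable.

*Step 3: the basic inequality.* Let $A$ be an event with $\mathbb P(A)>0$, and put $\mathbb Q=\mathbb P(\cdot\mid A)$ and $\kappa=-\log\mathbb P(A)$. Let $K$ and $K_0$ be as in Lemma 1 for the law $\mathbb Q$, and let $r^2=E_{\mathbb Q}|T|^2$.

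Since $D(\mathbb Q\|\mathbb P)=\kappa$ and $Z$ has law $\nu$ under $\mathbb P$, we have $K_0\le\kappa$. Proposition 1(a) then gives $|E_{\mathbb Q}Z|\le\sqrt{2\kappa}$. By (11),

$$K=\kappa+E_{\mathbb Q}\Big[Z\cdot T-\tfrac12|T|^2+\Psi(\xi)-\Lambda(Z)\Big]<\infty.$$

Let $Y$ be any standard normal vector defined jointly with $(Z,\xi)\sim\mathbb Q$. Bound $\Psi(\xi)$ by (9) with $y=Y$, and bound $\Lambda(Z)$ by (12). Since $E\Psi(Y)=F$ and $E|P(Y)|^2=R$, the terms $F$ and $R/2$ cancel, leaving

$$K\le\kappa+E_{\mathbb Q}\big[(Z+\xi-Y)\cdot T\big]-r^2+E_{\mathbb Q}\big[T\cdot P(Y)\big]+\sqrt{2\kappa R}. \tag{13}$$

*Step 4: the upper bounds.* Choose $Y$ as in Lemma 1. Combine (5) and (13), using $K_0\le\kappa$ and $E_{\mathbb Q}[T\cdot P(Y)]\le r\sqrt R$. This gives

$$\Big(1-\frac{c_n}2\Big)r^2\le r\sqrt R+w_1\kappa+\sqrt{2\kappa R}.$$

Let $n\to\infty$, so that $c_n\to e-1$ and $w_1\to e/(e-1)<1.6$. With $c=(3-e)/2=0.140859\ldots$, we obtain

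$$c\,r^2\le r\sqrt R+1.6\,\kappa+\sqrt{2\kappa R}. \tag{14}$$

Taking $A$ to be the whole space gives $r\le\sqrt R/c$, which is the upper bound in (3). The bound for $\delta_\Pi$ follows by Jensen's inequality.

Next take $A=\{|T|\ge7.1\sqrt R+y\}$, which we may assume has positive probability. Then $r\ge7.1\sqrt R+y$. Since $7.1c\ge1$,

$$c\,r^2-r\sqrt R=r\big(cr-\sqrt R\big)\ge c\,r\,y\ge cy^2+y\sqrt R.$$

If $\kappa<y^2/12$, then $1.6\kappa<cy^2$ and $\sqrt{2\kappa R}\le y\sqrt R$, which contradicts (14). Hence $\kappa\ge y^2/12$, which is (4).

*Step 5: the lower bound.* Take $\mathbb Q=\mathbb P$, so that $\kappa=0$. We may assume that $R>0$. Now choose $Y$ by Proposition 1(b) with $n=1$ and $G_1=\xi$, and put $U=\xi-Y$. The chain rule and Proposition 1 give

$$K\ge\tfrac12E|U|^2+\tfrac12E\big|E[Z\mid\xi]\big|^2\ge\tfrac12E|U|^2+E[Z\cdot T]-\tfrac12r^2.$$

Put $a=E[T\cdot P(Y)]$. Comparing the last display with (13) yields

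$$E|U-T|^2\le2a. \tag{15}$$

If $a>R$, then $r\sqrt R\ge a>R$, so $r^2>R$ and we are done. Suppose that $a\le R$. By (10),

$$E\big[(T-P(Y))\cdot(U-T)\big]\ge E|T-P(Y)|^2-E\big[(T-P(Y))\cdot T\big]=R-a.$$

Since $E|T-P(Y)|^2=r^2+R-2a$, the Cauchy–Schwarz inequality and (15) give

$$(R-a)^2\le2a\,(r^2+R-2a).$$

In particular $a>0$. Rearranging,

$$2a\,r^2\ge R^2+5a^2-4aR\ge(2\sqrt5-4)\,aR.$$

Dividing by $2a$ completes the proof. ∎

When $\Omega$ is compact, $\Pi$ is finite and $\delta_\Pi$ is admissible. For an unbounded set, a slight change makes the prior proper. The lower bound in (3) then limits how much any estimator can gain over the MLE.

**Corollary 1.** *Let $X\sim N_p(\theta,I_p)$, with $\theta$ in a closed convex set $\Omega$ that has at least two points. Let $R(\theta)$ be the risk of the MLE.*

*(a) Let $\Pi_\varepsilon$ be the prior (2) for the function equal to $\varepsilon|t|$ on $\Omega$ and to $\infty$ elsewhere. For all sufficiently small $\varepsilon>0$, this prior is proper, and its Bayes estimator is admissible with risk at most $51R(\theta)$ throughout $\Omega$.*

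*(b) For every estimator $\delta$, there is $\theta\in\Omega$ such that $E_\theta|\delta(X)-\theta|^2\ge R(\theta)/9$.*

**Proof.** Write $P_\varepsilon$, $M_\varepsilon$ and $R_\varepsilon$ for the quantities associated with the new penalty. Since $M_\varepsilon(\xi)\ge\varepsilon|\xi|-\varepsilon^2/2$, the measure $\Pi_\varepsilon$ is finite. Its Bayes estimator is almost everywhere unique and has finite Bayes risk, so it is admissible.

The two objective functions are strongly convex and differ by an $\varepsilon$-Lipschitz function. Hence $|P_\varepsilon-P|\le\varepsilon$, and $|\sqrt{R_\varepsilon}-\sqrt R|\le\varepsilon$.

We next check that $R$ is bounded away from zero on $\Omega$. There is $\ell>0$ such that every $\theta\in\Omega$ is an endpoint of a segment in $\Omega$ of length $\ell$. Let $v$ be its unit direction, let $Y\sim\gamma$, and put $t=P(\theta+Y)-\theta$. By the definition of $P$,

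$$Y\cdot t\ge Y\cdot t-\tfrac12|t|^2\ge\max_{0\le s\le\ell}\big(s\,Y\cdot v-\tfrac12s^2\big).$$

The right side has a positive expectation that depends only on $\ell$, and $E[Y\cdot t]\le\sqrt{pR(\theta)}$. This proves the claim. It follows that $R_\varepsilon/R\to1$ uniformly on $\Omega$ as $\varepsilon\to0$. Part (a) now follows from Theorem 1, because $4/(3-e)^2<51$.

For (b), normalize $\Pi_\varepsilon$ and draw $\theta$ from it. Given $X$, the vectors $\theta$ and $T$ are independent with the same law, so $E|T-\theta|^2$ is twice the Bayes risk. By (3), every estimator $\delta$ satisfies

$$\int E_\theta|\delta(X)-\theta|^2\,\Pi_\varepsilon(d\theta)\ge\frac{\sqrt5-2}{2}\int R_\varepsilon\,d\Pi_\varepsilon .$$

Since $(\sqrt5-2)/2>1/9$ and $R\le p$ on $\Omega$, the result follows for small $\varepsilon$. ∎

Part (b) is Chatterjee's theorem [9] with the constant $1/9$. The explicit constant in [10] is about $6\times10^{-6}$, and that paper shows that the constant cannot exceed $1/2$.

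**Remark 1.** When the errors are not normal, $\Pi(\cdot\mid X)$ is the posterior under a normal working model, and $R(\theta)$ remains the risk under normal errors. The coordinates of $Z$ need not be independent. Errors with variance proxy $\sigma^2$ are covered by rescaling, and normal errors with a known covariance matrix are covered under Mahalanobis loss. Theorem 1 does not require $\theta\in\Omega$, so it also applies when the restriction is wrong.

**Remark 2.** The posterior is the image under $P$ of the density proportional to $\exp\{-|x-P(\xi)|^2/2-M(\xi)\}$ on $\mathbb R^p$. One evaluation of this density costs one computation of the MLE. The faces of $\Omega$ do not have to be enumerated.

## 3. Examples

We now compute the prior in several cases and combine Theorem 1 with known bounds on $R(\theta)$. Each such bound holds for both $T$ and $\delta_\Pi$, after multiplication by 51. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\epsilon_a$ for the unit mass at $a$.

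**(A) (Bounds on individual means.)** For $\Omega=[a,b]$,

$$\Pi(dt)=\tfrac12\epsilon_a(dt)+\tfrac12\epsilon_b(dt)+(2\pi)^{-1/2}1_{[a,b]}(t)\,dt.$$

For a short interval, this is close to the two-point least favourable prior of [4]. For a long interval, it is close to the uniform prior. For $\Omega=[0,\infty)$, with $s=\sqrt{\pi/2}$,

$$\delta_\Pi(x)=x+\frac{(1-sx)\,\phi(x)}{\Phi(x)+s\,\phi(x)}.$$

Formula (2) respects products, so boxes and orthants are obtained coordinate by coordinate.

**(B) (Polyhedral restrictions.)** Let $\Omega$ be a polyhedron, such as a cone $\{\theta:C\theta\ge0\}$. This includes the orthant, simple, tree and umbrella orders considered in [21].

For a face $F$, let $N_F$ be its normal cone. Let $\beta_F$ be its external angle, that is, the standard normal measure of $N_F$ within its linear span. The sets $\mathrm{relint}(F)+N_F$ partition $\mathbb R^p$. On each of them, $P(t+u)=t$ and $M(t+u)=|u|^2/2$. Integrating out $u$ gives

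$$\Pi=\sum_F(2\pi)^{-\dim F/2}\,\beta_F\,\mathrm{vol}_F, \tag{16}$$

where $\mathrm{vol}_F$ is Lebesgue measure on $F$. The uniform prior keeps only the term $F=\Omega$.

For $\theta\in\Omega$, the risk $R(\theta)$ is at most the statistical dimension of the tangent cone at $\theta$. This is the expected squared norm of the projection of a standard normal vector onto that cone [1, 2]. The posterior therefore adapts to the face containing $\theta$. At the apex of a thin cone, the statistical dimension can be arbitrarily close to $1/2$, while the uniform prior has risk $p$.

**(C) (Ordered means.)** For $\theta_1\le\dots\le\theta_p$, a face corresponds to a division of $\{1,\dots,p\}$ into consecutive blocks of sizes $n_1,\dots,n_k$, on which $\theta$ takes the values $\mu_1<\dots<\mu_k$.

On this face, $\mathrm{vol}_F=\prod_j\sqrt{n_j}\,d\mu_j$. The normal cone consists of the vectors that sum to zero on each block and have nonnegative partial sums. Almost surely, exactly one cyclic shift of a centred normal block has this property, so $\beta_F=\prod_j1/n_j$. Hence the restriction of $\Pi$ to the face is

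$$1\{\mu_1<\dots<\mu_k\}\prod_{j=1}^k\frac{d\mu_j}{\sqrt{2\pi n_j}}. \tag{17}$$

Let $k(\theta)$ be the number of distinct coordinates of a nondecreasing $\theta$. The risk bounds of Bellec [2] and Zhang [30] for isotonic regression give

$$E|T-\theta|^2\le\min\Big\{51\,k(\theta)\log\frac{ep}{k(\theta)},\;\;C\big(p^{1/3}(\theta_p-\theta_1)^{2/3}+\log(ep)\big)\Big\},$$

with $C$ universal. One prior thus attains both the cube-root rate and the rate of the MLE for piecewise constant means, with no additional logarithm.

This posterior can be computed by one-dimensional recursions. Set $A_0\equiv1$ and

$$A_j(\mu)=\sum_{i=0}^{j-1}\int_{-\infty}^{\mu}\frac{A_i(s)}{\sqrt{2\pi(j-i)}}\exp\Big\{-\frac12\sum_{l=i+1}^j(x_l-s)^2\Big\}\,ds.$$

The normalizing constant is $A_p(\infty)$. The blocks and their levels can be sampled backwards from the terms of these sums.

**(D) (Other shape restrictions.)** Theorem 1 applies unchanged to convex regression, to isotonic regression on a lattice or any finite partial order, and to combinations of shape restrictions with bounds. Every global or adaptive bound on the risk of the MLE, such as those in [2, 14], becomes a posterior bound with the same logarithmic factors. No prior mass or entropy calculation is needed. By the lower bound in (3), the posterior attains the minimax rate over a class of means exactly when the MLE does.

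**(E) (A mean vector in a ball.)** For $\Omega=\{|\theta|\le m\}$, the prior has density $(2\pi)^{-p/2}$ inside the ball. It also has a uniform component on the sphere, with total mass

$$(2\pi)^{-p/2}\int_{|\xi|>m}e^{-(|\xi|-m)^2/2}\,d\xi.$$

It is therefore a mixture of the fully uniform and boundary uniform priors studied in [19]. The domination results there require a small radius. Theorem 1 gives a constant factor for all $m$ and $p$.

**(F) (Penalized regression.)** For $\varphi(t)=\lambda\sum_i|t_i|$, the estimator $P(X)$ is soft thresholding. The prior is the product of $p$ copies of

$$\big(2\Phi(\lambda)-1\big)\,\epsilon_0(dt)+\phi(\lambda)\,e^{-\lambda|t|}\,dt.$$

Priors of this spike-and-slab type are known to perform well for sparse means [6]. The more obvious prior $e^{-\varphi}$ does not: its posterior fails to contract at the rate of its mode [5].

More generally, let $X=B\beta+Z$ for an arbitrary design matrix $B$, and let $\hat\beta$ be the least squares estimator penalized by a norm $\psi$. This covers the Lasso, the group Lasso, SLOPE and the nuclear norm. Take $\varphi(t)=\min\{\psi(\beta):B\beta=t\}$, with the value $\infty$ off the column space of $B$. Then $P(X)=B\hat\beta$, and $\Pi$ is a proper prior on the mean vector. Its posterior prediction error lies between $1/5$ and $51$ times the prediction risk of $\hat\beta$, for every $\beta$ and with no condition on $B$.

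## Concluding remarks

We have attached to each convex restriction, and to each convex penalty, a prior whose posterior has the same risk function as the corresponding least squares estimator, up to universal constants. The new results, the known ones and the limitations are as follows.

- Theorem 1, Lemma 1 and Corollary 1(a) are new, to our knowledge. So are the bounds they give in (B)–(D) and for general designs in (F).
- The measure (2) is classical for convex bodies. Priors like those in (A), (E) and the first part of (F) have been studied individually. Corollary 1(b) is a known theorem, here with a larger constant and a different proof.
- The comparison is up to constants, and we do not claim that ours are optimal. We have not shown that $\delta_\Pi$ is exactly minimax or that it dominates the MLE. Where the MLE misses the minimax rate, as in the example of [9], so does the posterior. It would be of interest to find an explicit prior that keeps the adaptivity in (3) and is also exactly minimax on every cone.
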